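\documentclass{amsart}

\usepackage{amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\interior}{\operatorname{interior}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\Ss}{\mathbf{S}}
\newcommand{\eps}{\epsilon}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Gaussian Blurring and Topological Change]
{Gaussian Blurring and Topological Change in \\ Mean Convex Mean Curvature Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of White: if the singularities of a mean convex
mean curvature flow in a Riemannian manifold have convex type and Gaussian density
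at most that of a shrinking $m$-sphere, then the complement of a later region is
$m$-connected relative to the complement of an earlier one. We apply Morse theory to
the convolution of the characteristic function of the region with a narrow Gaussian.
The required index bound comes from an elementary property of convex sets.
\end{abstract}

\maketitle

\section{Introduction}

A compact, mean convex region $K(t)$ shrinks under mean curvature flow. Its complement
$K(t)^c$ therefore grows, and a sphere that is essential in the complement at one time
may be contractible in it later. White~\cite{Whi13} showed that only certain
singularities can cause this. Write $d_k$ for the Gaussian density of a shrinking
$k$-sphere.

\begin{theorem}[White]\label{intro}
Let $t\mapsto K(t)$ be the mean curvature flow of a compact, mean convex region with smooth
boundary, either in $\RR^{n+1}$ or in a Riemannian $(n+1)$-manifold with $n<7$. Let
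$0\le a<b$. If some map $\Ss^m\to K(a)^c$ is null-homotopic in $K(b)^c$ and essential in
$K(a)^c$, then during $[a,b)$ the flow has an $\Ss^k\times\RR^{n-k}$ singularity
with $1\le k\le m$. Its Gaussian density is at least $d_m$.
\end{theorem}

This is a consequence of the main theorem of~\cite{Whi13}, which is
Theorem~\ref{main} below. We give a new proof of that theorem under its original hypotheses.
Thus the dimension and the ambient manifold are arbitrary, the initial region need not be
smooth, and $a$ and $b$ may be singular times.

The idea is to blur the region. Let $f_t$ be the convolution of the characteristic function
of $K(t)$ with a Gaussian of small width $r$. At scale $r$, the region is nearly convex,
and the density hypothesis says that the approximating convex set splits off at most $n-m$
lines, unless it is a halfspace or the whole space. A blurred halfspace has no critical
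points. For any other convex set, the Hessian of the blurred set at a critical point is
negative except along those lines. Hence the critical points of $f_t$ at intermediate levels
have index greater than $m$, and they cannot obstruct us from pushing an $m$-disk outward.

There are two earlier proofs to compare with. White constructs the homotopy directly. He bounds
the Hausdorff dimension of the singular set, moves the disk off that set by general position,
triangulates the part of the disk inside the region, and maps it to the boundary by Lipschitz-minimizing
extensions, which are controlled by an induction on skeleta and a blow-up argument.
None of these steps is needed here.

The closest work is that of Bamler, Schulze, and Wang~\cite{BSW26}. They mollify the
arrival time function, bound the index of its critical points by blowing up, and apply Morse
theory. That three-step scheme is theirs, and we follow it. For flows in
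Euclidean space between regular times, their result implies Theorem~\ref{main}. It also gives
more: the smoothing agrees with the flow away from the singular set, and mean convexity can be
dropped. Even in the mean convex case~\cite[\S4]{BSW26}, however, their index bound requires second order
information about the arrival time of an ancient flow. It uses the concavity of that
function~\cite{BLL23}, the splitting of the flow into a Euclidean factor and a strictly convex factor, and
a rigidity argument for the borderline case of the round cylinder. One must also pass the
rescaled arrival times to a limit, with a separate argument to exclude planar limits.

Blurring the region instead of the arrival time removes all of these steps. The index bound
now involves a single time slice, the slices need only converge in measure, and no derivative
of the arrival time or curvature of a limit flow is ever computed. In exchange, we use
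Pr\'ekopa's theorem on log-concave functions, and we apply Morse theory finitely many times rather
than once. Apart from basic properties of mean convex flow, the only results about the flow that we use are
Huisken's monotonicity formula and White's earlier description of limit flows
(Theorem~\ref{limit-flows}). Both previous proofs use these too.

Morse-theoretic descriptions of the flow also appear in the announcement~\cite{CK03} for surfaces, and
in~\cite{SWX25} for nondegenerate singularities. Blurring a set by a Gaussian and taking a level set of the
result is the basic step of the Merriman--Bence--Osher scheme~\cite{MBO94}, though we use no
property of that scheme. We do not treat the variants of the main theorem given
in~\cite[\S\S4--5]{Whi13}.

\section{Preliminaries}\label{prelim}

Throughout, $N$ is a smooth Riemannian $(n+1)$-manifold without boundary, and $m\ge1$.
By a mean convex flow we mean the level set flow $t\in[0,\infty)\mapsto K(t)$ of a compact, mean convex
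subset of $N$, as in~\cite{Whi00}. For such a flow, there is a continuous function
$u:K(0)\to[0,\infty]$ with $K(t)=\{u\ge t\}$ and $\partial K(t)=\{u=t\}$ for $t>0$.
These boundaries have finite area and form a Brakke flow. It follows that, for $t>0$,
\begin{equation}\label{nested}
\begin{aligned}
&K(t)\subset\interior K(s)\ \text{ if $s<t$},\qquad K(t)=\textstyle\bigcap_{s<t}K(s),\\
&\text{and $\vol K(t)$ is continuous in $t$}.
\end{aligned}
\end{equation}

Fix $\delta>0$ so small that the closed $\delta$-neighborhood $Z$ of $K(0)$ is compact
and the injectivity radius exceeds $\delta$ on $Z$. For $x\in Z$ and $r>0$, identify $T_xN$
isometrically with $\RR^{n+1}$ and define the rescaled region
\[
   K(t)_{x,r}=\{v\in\RR^{n+1}: r|v|<\delta,\ \exp_x(rv)\in K(t)\}.
\]
Sets are said to {\em converge in measure} if their characteristic functions converge in
$L^1_{\rm loc}$.

A singular point $p\in\partial K(t)$, with $t>0$, has {\em convex type} if its tangent flows are shrinking
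cylinders $\Ss^k\times\RR^{n-k}$ with $1\le k\le n$, and if $\liminf\kappa_1/h\ge0$ along every
sequence of regular points tending to $p$. Here $\kappa_1$ is the least principal curvature and $h$ is
the mean curvature. The cylinder $\Ss^k\times\RR^{n-k}$ has Gaussian density $d_k$ for every $n\ge k$,
and by~\cite[Appendix~A]{Sto94},
\begin{equation}\label{densities}
    2>d_1>d_2>\dots>1.
\end{equation}

Suppose that $x_i\in\partial K(t_i)$ converge to $p\in \partial K(t)$, where $t>0$, and that $r_i\to0$.
A subsequence of the flows $s\mapsto K(t_i+r_i^2s)_{x_i,r_i}$ converges to a nested family
$s\in\RR\mapsto K'(s)$ of closed sets, in the sense that the spacetime tracks converge as closed sets and the
boundaries converge as Brakke flows~\cite{Whi00}. Such a $K'$ is a {\em limit flow} at~$p$.

\begin{theorem}[White]\label{limit-flows}
Let $K'$ be a limit flow at a regular point or at a singular point of convex type.
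\begin{enumerate}[\upshape (1)]
\item Each $K'(s)$ is convex, and the rescaled regions at time $s$ converge to it in measure.
\item If $K'$ is self-similar for $s<0$, then it is a static halfspace or a shrinking solid
cylinder $\BB^{k+1}\times\RR^{n-k}$ with $1\le k\le n$. Its boundary has multiplicity one.
\end{enumerate}
\end{theorem}

At regular points this is trivial. Otherwise it is~\cite[Theorem~1]{Whi03}, which
by~\cite[Appendix~B]{Whi15} applies, in any dimension and any $N$, at every singular point near which
$\kappa_1/h$ is bounded below. (The convergence in measure holds because the rescaled
boundaries accumulate at time $s$ only on the null set $\partial K'(s)$.)

We isolate the one consequence that we need.

\begin{definition}\label{property}
The family $K(\cdot)$ has {\bf property $P_m$ at time $t$} if the following holds. Whenever $x_i\in Z$, $t_i\to t$,
and $r_i\to0$, a subsequence of $K(t_i)_{x_i,r_i}$ converges in measure to a closed convex set $C$ such that either
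\begin{enumerate}[\upshape (i)]
\item $C$ is a halfspace or all of $\RR^{n+1}$, or
\item $C$ contains no affine subspace of dimension greater than $n-m$.
\end{enumerate}
The set $C$ is allowed to be empty.
\end{definition}

\begin{proposition}\label{blow-up}
Suppose that the singularities of a mean convex flow at a time $t>0$ all have convex type and Gaussian density at most
$d_m$. Then the flow has property $P_m$ at time $t$.
\end{proposition}

The comparison of densities in the following proof goes back to~\cite[\S2]{Whi13}.

\begin{proof}
If $\dist(x_i,\partial K(t_i))/r_i$ is unbounded, a subsequence of the rescaled regions converges to
$\emptyset$ or to $\RR^{n+1}$. Otherwise we may replace $x_i$ by a nearest point of $\partial K(t_i)$, since
this changes subsequential limits only by rigid motions. Then a subsequence of the $x_i$ converges to a point $p\in\partial K(t)$, and
we obtain a convex limit $C=K'(0)$, where $K'$ is a limit flow at $p$.

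Let $K''$ be a subsequential limit of the flows $s\mapsto\lambda^{-1}K'(\lambda^2s)$ as
$\lambda\to\infty$. By a diagonal argument, $K''$ is also a limit flow at $p$. By Huisken's
monotonicity formula~\cite{Hui90}, the Gaussian density ratios of $K'$ about the spacetime origin are nondecreasing in
the scale, and they lie between $1$ and the density of the original flow at $p$. Hence their supremum
$\theta$ is at most $d_m$, and $K''$ is self-similar for $s<0$ with density $\theta$.

If $K''$ is a halfspace, then $\theta=1$ and the ratios are constant. Thus $K'$ is itself self-similar with density $1$, and
$C$ is a halfspace. Otherwise $K''$ is a shrinking $\BB^{k+1}\times\RR^{n-k}$ with $d_k=\theta\le d_m$, so
$k\ge m$ by~\eqref{densities}. Suppose that $C$ contains $z+V$, where $V$ is a linear subspace. Since $K'$ is nested,
$\lambda^{-1}K'(-\lambda^2)$ contains $\lambda^{-1}z+V$. In the limit, $K''(-1)$ contains $V$, so
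$\dim V\le n-k\le n-m$.
\end{proof}

\section{The Main Theorem}

A pair of spaces $(Y,X)$ is {\bf $m$-connected} if, for $0\le j\le m$, each continuous map of pairs
$(\BB^j,\partial\BB^j)\to(Y,X)$ can be deformed through such maps to one with image in $X$. It is equivalent to
require that the deformation fix the boundary values~\cite[\S4.1]{Hat02}.

\begin{theorem}[{\cite[Theorem~3.1]{Whi13}}]\label{main}
Let $t\mapsto K(t)$ be a mean convex flow in a Riemannian manifold, and let $0<a<b$. If all
singularities at times in $[a,b)$ have convex type and Gaussian density at most $d_m$, then
$(K(b)^c,K(a)^c)$ is $m$-connected.
\end{theorem}

\begin{proof}
Combine~\eqref{nested} and Proposition~\ref{blow-up} with Theorem~\ref{abstract} below.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro}]
The flow is a smooth isotopy for a short time, so we may assume that $a>0$. All of its
singularities have convex type~\cite{Whi03,Whi15}. The given sphere shows that $(K(b)^c,K(a)^c)$ is not
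$(m+1)$-connected. By Theorem~\ref{main}, some singularity during $[a,b)$ has density
$d_k>d_{m+1}$, and then $k\le m$ and $d_k\ge d_m$ by~\eqref{densities}.
\end{proof}

\section{An Abstract Form of the Main Theorem}

Mean curvature flow plays no further role.

\begin{theorem}\label{abstract}
Let $0<a<b$, and let $t\in[0,b]\mapsto K(t)$ be any family of compact subsets of $N$ that satisfies~\eqref{nested}
and has property $P_m$ at each time in $[a,b)$. Then $(K(b)^c,K(a)^c)$ is $m$-connected.
\end{theorem}

\begin{proof}
Choose a smooth function $\chi:[0,\infty)\to[0,1]$ that equals $1$ near $0$ and is supported in $[0,\delta)$.
For a parameter $r>0$, which we omit from the notation, let
\[
  f_t(x)=\frac1{(2\pi r^2)^{(n+1)/2}}\int_{K(t)}\chi(\dist(x,y))\,e^{-\dist(x,y)^2/2r^2}\,dy .
\]
Each $f_t$ is a smooth function on $N$ supported in $Z$, and
\begin{equation}\label{monotone}
   0\le f_s-f_t\le\frac{\vol K(s)-\vol K(t)}{(2\pi r^2)^{(n+1)/2}}\qquad\text{for $s<t$}.
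\end{equation}
Let $\gamma$ be the standard Gaussian probability measure on $\RR^{n+1}$. For $x\in Z$ and
$A=K(t)_{x,r}$, we have
\begin{equation}\label{moments}
\begin{aligned}
  f_t(x)&=\gamma(A)+o(1),\\
  r\,\nabla f_t(x)&=\int_A v\,d\gamma+o(1),\\
  r^2\,\nabla^2f_t(x)&=\int_A(v\otimes v-I)\,d\gamma+o(1)
\end{aligned}
\end{equation}
as $r\to0$, uniformly in $x$ and $t$. To see this, differentiate under the integral sign and substitute $y=\exp_x(rv)$.
At $x$, the function $\frac12\dist(\cdot,y)^2$ has gradient $-rv$ and Hessian $I+O(r^2|v|^2)$. The volume
element is $r^{n+1}(1+O(r^2|v|^2))\,dv$, and the cutoff contributes exponentially small errors.
In particular, as $r\to0$, the function $f_t$ tends uniformly to $1$ on compact subsets of $\interior K(t)$,
and to $0$ on compact subsets of $K(t)^c$.

Now let $j\le m$ and $F:(\BB^j,\partial\BB^j)\to(K(b)^c,K(a)^c)$. By~\eqref{nested} and compactness, there is a
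$b'\in(a,b)$ such that $F(\BB^j)$ misses $K(b')$.

\begin{claim}
There is an $\eps\in(0,a)$ such that if $r<\eps$ and $a-\eps\le t\le b'$, then $\nabla^2f_t$ has at least $m+1$
negative eigenvalues at every critical point of $f_t$ where $\frac15\le f_t\le\frac45$.
\end{claim}

If not, there are offending critical points $x_i\in Z$, with $r_i\to0$ and $t_i\to t\in[a,b']$. Pass to a subsequence,
and let $C$ be the convex set given by property $P_m$. By~\eqref{moments},
\[
  \frac15\le\gamma(C)\le\frac45,\qquad \int_Cv\,d\gamma=0,\qquad
  r_i^2\,\nabla^2f_{t_i}(x_i)\to Q:=\int_C(v\otimes v-I)\,d\gamma .
\]
The first relation shows that $C$ is neither empty nor $\RR^{n+1}$, and the second shows that it is not a halfspace.
So $C$ contains no affine subspace of dimension greater than $n-m$. By Lemma~\ref{convex} below,
$Q$ is negative semidefinite and $C+\ker Q=C$. Thus $\dim\ker Q\le n-m$, and $Q$ has at least $m+1$ negative eigenvalues.
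The same is then true of $\nabla^2f_{t_i}(x_i)$ for large $i$. This contradiction proves the claim.

Choose $a'\in(a-\eps,a)$ such that $F(\partial\BB^j)$ misses $K(a')$, and then fix $r<\eps$ so small that
\begin{equation}\label{ends}
\begin{aligned}
  &f_{b'}<\tfrac13\ \text{ on $F(\BB^j)$}, &\qquad &f_{b'}>\tfrac23\ \text{ on $K(b)$},\\
  &f_{a'}<\tfrac13\ \text{ on $F(\partial\BB^j)$}, &\qquad &f_{a'}>\tfrac23\ \text{ on $K(a)$}.
\end{aligned}
\end{equation}
By~\eqref{monotone} and the continuity of the volume, there are times $b'=s_0>s_1>\dots>s_\ell=a'$ such that the
functions $g_i=f_{s_i}$ satisfy
\[
   g_i\le g_{i+1}\le g_i+\tfrac13 .
\]

Set $F_0=F$. Suppose that $F_i$ maps $\BB^j$ into $\{g_i<\frac13\}$ and agrees with $F$ on $\partial\BB^j$, as
$F_0$ does by~\eqref{ends}. If $i<\ell$, then $g_{i+1}<\frac23$ on $F_i(\BB^j)$, and $g_{i+1}\le f_{a'}<\frac13$ on
$F_i(\partial\BB^j)$. By the claim and Morse theory (Proposition~\ref{morse}), we can deform $F_i$, keeping its boundary values fixed,
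to a map $F_{i+1}$ into $\{g_{i+1}<\frac13\}$. The deformation takes place in
\[
   \{g_{i+1}<\tfrac23\}\subset\{f_{b'}<\tfrac23\}\subset K(b)^c .
\]
After $\ell$ steps we reach a map into $\{f_{a'}<\frac13\}\subset K(a)^c$, as required.
\end{proof}

It remains to prove the lemma. Its inequality is a special case of the variance inequality of Brascamp and
Lieb~\cite{BL76}. We include a direct argument that also gives the case of equality. It uses Pr\'ekopa's
theorem~\cite[Theorem~6]{Pre73}: integrating a log-concave function over some of its variables yields a log-concave function of
the remaining ones.

\begin{lemma}\label{convex}
Let $C\subset\RR^{n+1}$ be a closed convex set with $\gamma(C)>0$ and $\int_Cv\,d\gamma=0$. Then for every unit vector $e$,
\[
    Q(e,e)=\int_C\big((v\cdot e)^2-1\big)\,d\gamma\le0,
\]
and equality implies that $C+\RR e=C$.
\end{lemma}

\begin{proof}
Let $\rho(s)\in[0,1]$ be the $n$-dimensional Gaussian measure of the slice $\{w\in e^\perp:se+w\in C\}$. By Pr\'ekopa's theorem, $\rho$ is
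log-concave. Hence either $\rho$ is monotone, or it is nondecreasing to the left of some $s_0\in\RR$ and nonincreasing to the right.
Let $\phi$ be the standard Gaussian density on $\RR$, and let $d\rho$ be the distributional derivative of $\rho$, a finite signed measure.
Integration by parts gives
\[
  \int\phi\,d\rho=\int s\phi\rho\,ds=0,\qquad
  \int s\phi\,d\rho=\int(s^2-1)\phi\rho\,ds=Q(e,e).
\]
If the measure $d\rho$ takes both signs, then it is not concentrated at $s_0$, and
\[
   Q(e,e)=\int(s-s_0)\,\phi\,d\rho<0 .
\]
Otherwise the first identity forces $d\rho=0$. Then $Q(e,e)=0$ and $\rho\equiv\gamma(C)>0$, so every slice
meets one fixed ball in $e^\perp$. Thus $C$ contains points $se+w_s$ with $s\to\pm\infty$ and $w_s$ bounded.
Since $C$ is closed and convex, it follows that $C+\RR e=C$.
\end{proof}

\section{Appendix}

For completeness, we record the standard fact from Morse theory in the form used above.

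\begin{proposition}\label{morse}
Let $f$ be a smooth, compactly supported function on $N$. Suppose that $\nabla^2f$ has at least $m+1$ negative eigenvalues at
each critical point in $E=\{\frac15\le f\le\frac45\}$. If $j\le m$, then every map
\[
   F:(\BB^j,\partial\BB^j)\to(\{f<\tfrac23\},\{f<\tfrac13\})
\]
is homotopic in $\{f<\frac23\}$, with fixed boundary values, to a map into $\{f<\frac13\}$.
\end{proposition}

\begin{proof}
Choose $\eta\in(0,\frac1{100})$ such that $f\circ F<\frac23-3\eta$ on $\BB^j$ and $f\circ F<\frac13-3\eta$ on
$\partial\BB^j$. Morse functions are dense~\cite[Chapter~6]{Hir76} and $E$ is compact, so there is a Morse function $g$ with $|g-f|<\eta$
that is so $C^2$-close to $f$ that its critical points in $E$ have index at least $m+1$. Choose regular values
$\alpha\in(\frac13-2\eta,\frac13-\eta)$ and $\beta\in(\frac23-2\eta,\frac23-\eta)$ of $g$.
Then $g^{-1}[\alpha,\beta]$ is a compact subset of $E$. By~\cite[\S3]{Mil63}, the set $\{g\le\beta\}$ is
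obtained from $\{g\le\alpha\}$, up to homotopy, by attaching cells of dimension at least $m+1$. The pair
$(\{g\le\beta\},\{g\le\alpha\})$ is therefore $m$-connected. Finally, $F$ is a map into this pair, and
$\{g\le\beta\}\subset\{f<\frac23\}$ and $\{g\le\alpha\}\subset\{f<\frac13\}$.
\end{proof}

\end{document}
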